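\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ol}{\overline}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\Ztr}{\Z_{\mathrm{tr}}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bcube}{{\ol{\square}}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\uMCor}{\underline{\mathbf{M}}\mathbf{Cor}}
\newcommand{\uMNST}{\underline{\mathbf{M}}\mathbf{NST}}
\newcommand{\uMDM}{\underline{\mathbf{M}}\mathbf{DM}^{\mathrm{eff}}}
\newcommand{\MDM}{\mathbf{MDM}^{\mathrm{eff}}}
\newcommand{\DM}{\mathbf{DM}^{\mathrm{eff}}}
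\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{situ}[lemma]{Situation}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Cancellation in the category of motives with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Tate twist is fully faithful on the triangulated categories of effective motives with modulus of Kahn, Miyazaki, Saito and Yamazaki (Theorem~\ref{main}). The result holds with integer coefficients over every field of characteristic zero, and over every perfect field that admits resolution of singularities. We also establish a triangle for arbitrary abstract blow-ups (Theorem~\ref{blowup}). As applications we obtain purity and duality for cohomology with coefficients in a motive with modulus.
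\end{abstract}

\maketitle

\section{Introduction}

The cancellation theorem \cite{V10} asserts that the Tate twist is a fully faithful endofunctor of Voevodsky's category $\DM$ over a perfect field. It guarantees that nothing is lost when the Tate object is inverted, and it turns Gysin triangles and duality into statements about cohomology groups. Kahn, Miyazaki, Saito and Yamazaki \cite{KMSY1,KMSY3} enlarged $\DM$ to categories $\MDM\subset\uMDM$ of motives with modulus, designed for invariants that are not $\A^1$-invariant. A projective bundle formula \cite{KMSY3}, a smooth blow-up formula \cite{KS} and a Gysin triangle \cite{Mat} are known in these categories. To our knowledge cancellation was open, even over $\mathbb C$. We prove it here under the following hypothesis.

Call a modulus pair $\sX=(\ol X,X^\infty)$ \emph{log smooth} if $\ol X$ is smooth and $|X^\infty|$ is a strict normal crossings divisor.

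\begin{situ}\label{situ}
The base field $k$ is perfect and satisfies the following two conditions.
\begin{enumerate}
\item[(R1)] For every modulus pair $\sX$ there is a proper morphism $f:\ol X'\to\ol X$, which is an isomorphism over $\ol X\setminus X^\infty$, such that $(\ol X',f^*X^\infty)$ is log smooth.
\item[(R2)] If $\sX$ is log smooth, every proper birational morphism onto $\ol X$ is dominated by a finite sequence of blow-ups whose centres are smooth, nowhere dense, and have normal crossings with the support of the pull-back of $X^\infty$.
\end{enumerate}
\end{situ}

By Hironaka \cite{Hir}, every field of characteristic zero qualifies. In positive characteristic our results are conditional: we do not know how to remove (R1) and (R2).

Our two main results are as follows.

\begin{thm}[Cancellation]\label{main}
In Situation~\ref{situ}, for all $A,B\in\uMDM$ the map
\[
\Hom(A,B)\longrightarrow\Hom(A(1),B(1))
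\]
is bijective. The same holds in $\MDM$.
\end{thm}

For the second result we allow singular interiors; the corresponding motives are defined in Section~\ref{sec:def}.

\begin{thm}[Abstract blow-ups]\label{blowup}
In Situation~\ref{situ}, let $\ol Y$ be a separated $k$-scheme of finite type with a locally principal closed subscheme $Y^\infty$. Let $f:\ol Y'\to\ol Y$ be a proper morphism which is an isomorphism outside a closed subscheme $\ol Z$, and put $\ol Z'=f^{-1}\ol Z$. Equip the four schemes with the pull-backs of $Y^\infty$. Then there is a distinguished triangle in $\uMDM$
\[
M(\sZ')\to M(\sY')\oplus M(\sZ)\to M(\sY)\to M(\sZ')[1].
\]
\end{thm}

Theorem~\ref{main} has the following consequences. Write $H^i(\sX,B)=\Hom(M(\sX),B[i])$.

\begin{cor}[Purity]\label{purity}
In Situation~\ref{situ}, let $\sX$ be log smooth and let $\ol Z\not\subset|X^\infty|$ be a smooth prime divisor such that $\sX_Z=(\ol X,X^\infty+\ol Z)$ is log smooth. Put $\sZ=(\ol Z,X^\infty|_{\ol Z})$. For every $B\in\uMDM$ there is a long exact sequence
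\[
\cdots\to H^{i-2}(\sZ,B)\to H^i(\sX,B(1))\to H^i(\sX_Z,B(1))\to H^{i-1}(\sZ,B)\to\cdots.
\]
\end{cor}

\begin{cor}[Duality]\label{duality}
In Situation~\ref{situ}, let $X$ be smooth and projective of pure dimension $d$. For $A,B\in\uMDM$ there is a natural isomorphism
\[
\Hom\bigl(A\otimes M(X,\emptyset),B(d)[2d]\bigr)\simeq\Hom\bigl(A,B\otimes M(X,\emptyset)\bigr).
\]
\end{cor}

We now compare these statements with earlier work.

\subsection{Relationship to Voevodsky's proof}
Voevodsky \cite{V10} undoes a Tate twist by intersecting a correspondence with the graph of a high power map. He then deduces surjectivity from the symmetry of the square of the Tate object; see also Bachmann \cite{Bac} for an abstract form of this step. We borrow both ideas. To pass from correspondences to morphisms of motives, he uses the fact that the Suslin complex computes motivic localization. We have no such description of $\uMDM$, whose morphisms involve Nisnevich cohomology of all blow-ups along the modulus.

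We therefore intersect locally, on the small Nisnevich sites of the blow-ups of $\ol X\times\PP^1$. The result is a cohomology class with values in a sheaf of cycles that are only quasi-finite over the interior of $\sX$. The higher cohomology of this sheaf is killed by flattening and Nisnevich localization on $\ol X$ (Proposition~\ref{key}), and classes killed in this way are invisible to motives (Proposition~\ref{orth}). The latter statement is a modulus version of the vanishing theorem of Friedlander and Voevodsky \cite[Thm.~5.5]{FV}, \cite[Thm.~4.1.2]{V00}. It rests on the blow-up formula of Kelly and Saito \cite{KS}, which is the case of Theorem~\ref{blowup} with a log smooth pair and a smooth transversal centre.

\subsection{Relationship to reciprocity sheaves}
The closest earlier result is due to Merici and Saito \cite{MS}. They adapted Voevodsky's construction to correspondences with modulus and proved cancellation theorems for semipure cube invariant modulus sheaves and for reciprocity sheaves. Those theorems need no resolution of singularities. They concern morphisms between individual sheaves, twisted by an underived tensor product. Theorem~\ref{main} concerns the triangulated category, and it imposes no semipurity, reciprocity or properness condition.

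\subsection{Relationship to comparison theorems and logarithmic motives}
Matsumoto compared $\MDM$ with $\DM$ after inverting the characteristic \cite{Mat}, with rational coefficients in positive characteristic \cite{Mat24}, and with finite coefficients in characteristic zero \cite{Mat26}. Whenever the two categories agree, cancellation for $\MDM$ follows from \cite{V10}, but in those cases the multiplicities of the modulus play no role. For logarithmic motives, a special case of cancellation is proved in \cite[\S4.5]{Opd}, where the general question is raised.

\section{Definitions and preparation}\label{sec:def}

We assume Situation~\ref{situ} from now on. A \emph{pair} $\sY=(\ol Y,Y^\infty)$ is a separated $k$-scheme of finite type with a locally principal closed subscheme. Its \emph{interior} is $Y=\ol Y\setminus Y^\infty$. It is a \emph{modulus pair} if $Y^\infty$ is a Cartier divisor and $Y$ is smooth. We put
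\[
\sX\otimes\sY=(\ol X\times\ol Y,\;X^\infty\times\ol Y+\ol X\times Y^\infty),\qquad \bcube=(\PP^1,\infty),\qquad P=(\PP^1,\emptyset).
\]

\begin{defn}\label{adm}
A closed subset $S\subset X\times Y$ is \emph{admissible} for $(\sX,\sY)$ if the following holds for every valuation ring $V\supset k$ with fraction field $K$. Whenever $(x,y)\in S(K)$ and $x$ extends to $\Spec V\to\ol X$, the point $y$ extends to $\Spec V\to\ol Y$ and $Y^\infty|_V\le X^\infty|_V$.
\end{defn}

The condition may be tested after an extension of valuation rings, so it is Nisnevich local on $\ol X$. It passes to closed subsets, to finite unions, and to preimages under maps $X'\to X$ with admissible graph. An admissible set is proper over $X$. For modulus pairs and irreducible $S$, the valuative criteria for properness and integrality show that it is the condition of \cite{KMSY1}: the closure of $S$ in $\ol X\times\ol Y$ is proper over $\ol X$, and $Y^\infty\le X^\infty$ on its normalization.

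The category $\uMCor$ has modulus pairs as objects and finite correspondences with admissible support as morphisms. Let $\uMNST$ be the category of Nisnevich sheaves on it. For any pair $\sY$, the finite correspondences $X\to Y$ with admissible support form a sheaf $\Ztr(\sY)\in\uMNST$. The category $\uMDM$ is the quotient of $D(\uMNST)$ by the localizing subcategory generated by the cones of the projections $\Ztr(\sX\otimes\bcube)\to\Ztr(\sX)$. We write $M(\sY)$ for the image of $\Ztr(\sY)$, and $L$ for the localization endofunctor of $D(\uMNST)$. Derived categories and their tensor products carry their usual $\infty$-categorical enhancements. Equalities of morphisms are meant in the homotopy category.

A \emph{model} of a modulus pair $\sX$ is a proper morphism $\ol W\to\ol X$ which is an isomorphism over $X$ and along which $X^\infty$ pulls back to a Cartier divisor. It induces an isomorphism in $\uMCor$. The models of $\sX$ form a cofiltered system.

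\begin{defn}
A \emph{distinguished square} is a square
\begin{equation}\label{square}
\vcenter{\xymatrix{\sZ'\ar[r]\ar[d]&\sY'\ar[d]\\ \sZ\ar[r]&\sY}}
\end{equation}
in which $\sY$ is log smooth, the other moduli are pulled back from $\sY$, and the total spaces form one of the following cartesian squares:
\begin{enumerate}
\item an elementary Nisnevich square, with $\ol Z\subset\ol Y$ open;
\item the blow-up square of a smooth nowhere dense closed subscheme $\ol Z\subset\ol Y$ transversal to $Y^\infty$.
\end{enumerate}
Transversal means that $\ol Z$ and the components of $|Y^\infty|$ are locally cut out by disjoint subsets of a system of coordinates.
\end{defn}

We use the following results.

\begin{thm}\label{known}
\begin{enumerate}
\item \cite{KMSY1} For $F\in\uMNST$ and a modulus pair $\sX$, the canonical map
\[
\varinjlim_{\ol W}H^i(\ol W_\Nis,F)\to\Ext^i_{\uMNST}(\Ztr(\sX),F),
\]
where $\ol W$ runs over the models of $\sX$, is an isomorphism. A section over $\sX$ of the sheafification of a presheaf on $\uMCor$ lifts to that presheaf on a Nisnevich covering of some model.
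\item \cite{KMSY3} The sheaves $\Ztr(\sX)$ of modulus pairs are compact generators of $D(\uMNST)$ and of $\uMDM$. Both categories carry tensor products which extend that of $\uMCor$ and commute with direct sums. The tensor functor $\MDM\to\uMDM$ is fully faithful.
\item \cite{KMSY1,KS} For every distinguished square, the total complex
\[
\Ztr(\sZ')\to\Ztr(\sY')\oplus\Ztr(\sZ)\to\Ztr(\sY)
\]
is zero in $\uMDM$.
\end{enumerate}
\end{thm}

By (R1), the log smooth pairs suffice as generators in (2).

Let $e:P\to P$ be the constant map with value $\infty$, and put $\pi=\id-e$. The image of the projector $\pi$ on $M(P)$ is $T=\Z(1)[2]$.

\begin{lemma}\label{swap}
The assignment $X\mapsto M(X,\emptyset)$ extends to a tensor functor from effective Chow motives to $\uMDM$. In particular, the symmetry of $T\otimes T$ is the identity.
\end{lemma}

\begin{proof}
We recall the argument of \cite[Prop.~2.1.4]{V00} and \cite{KMSY3}. For smooth projective varieties $X,Y$, the group $\Cor(X,Y)$ modulo $\A^1$-homotopy is $\CH_{\dim X}(X\times Y)$ \cite[Thm.~7.1]{FV}. Since $Y$ is proper, every element of $\Cor(X\times\A^1,Y)$ is admissible for $((X,\emptyset)\otimes\bcube,(Y,\emptyset))$. This gives the functor. It sends the Lefschetz motive to $T$, and the symmetry of the square of the Lefschetz motive is the identity.
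\end{proof}

\section{Excision}\label{sec:exc}

Let $\sS$ be the category whose objects are the log smooth pairs and whose morphisms are the maps of interiors with admissible graph. By a \emph{complex} we mean an object of the unbounded derived category of presheaves of abelian groups on $\sS$, or equivalently a functor $\sS^{\mathrm{op}}\to D(\Z)$. Complexes are not required to have transfers. For a complex $K$ and $\sV\in\sS$, put $K^\sV=K(-\otimes\sV)$.

A \emph{modification} of $\sX\in\sS$ is a proper birational morphism $f:\ol X'\to\ol X$ such that $\sX'=(\ol X',f^*X^\infty)$ is log smooth. Unlike a model, it may change the interior. By (R2), every proper birational morphism onto $\ol X$ is dominated by a modification. In particular the modifications form a cofiltered system.

\begin{lemma}\label{flat}
Let $\sX\in\sS$.
\begin{enumerate}
\item Let $D\to\ol X$ be of finite type with finite generic fibres. There is a modification $\ol X'$ such that the closure of the generic fibres in $D\times_{\ol X}\ol X'$ is quasi-finite over $\ol X'$.
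\item Let $\ol U\to\ol X$ be \'etale and let $\ol U'\to\ol U$ be a modification. There is a modification $\ol X'$ such that $\ol U\times_{\ol X}\ol X'\to\ol U$ factors through $\ol U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Thm.~5.2.2]{RG}, the strict transform of a scheme of finite type over $\ol X$ becomes flat over a suitable birational blow-up $\ol X_1$. In (1), the strict transform of $D$ is then quasi-finite. In (2), the strict transform of $\ol U'$ is flat, proper and birational over $\ol U\times_{\ol X}\ol X_1$, hence isomorphic to it. In both cases take a modification dominating $\ol X_1$.
\end{proof}

\begin{defn}
A presheaf of abelian groups $N$ on $\sS$ is \emph{null} if every section $c\in N(\sX)$ vanishes on a Nisnevich covering of some modification of $\sX$. A complex is \emph{null} if its cohomology presheaves are null.

A complex $E$ is \emph{excisive} if $E(\emptyset)=0$ and $E$ takes distinguished squares to homotopy cartesian squares. It is \emph{local} if moreover $E\to E^\bcube$ is an isomorphism.
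\end{defn}

Null presheaves are closed under subobjects, quotients and direct sums. By Lemma~\ref{flat}(2) they are also closed under extensions. Hence the null complexes form a localizing subcategory $\mathcal N$. If $E$ is local then so is $E^\sV$, since distinguished squares are stable under $-\otimes\sV$.

\begin{prop}\label{orth}
If $N$ is a null complex and $E$ is excisive, then $\Hom(N,E)=0$.
\end{prop}

\begin{proof}
Write $\Z[\sY]$ for the free presheaf of abelian groups represented by $\sY$. Let $\mathcal E$ be the localizing subcategory generated by $\Z[\emptyset]$ and the total complexes
\begin{equation}\label{total}
\Z[\sZ']\to\Z[\sY']\oplus\Z[\sZ]\to\Z[\sY]
\end{equation}
of distinguished squares. Its right orthogonal consists of the excisive complexes.

\emph{Step 1: $\mathcal E\subset\mathcal N$.} The empty pair is covered by the empty family, so $\Z[\emptyset]$ is null. Consider a cycle of \eqref{total} over a connected $\sX$. It involves finitely many morphisms. The closures of their graphs are proper over $\ol X$, so after a modification they all extend to the total spaces.

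For a scheme $S$, the complex
\[
\Z[\ol Z'(S)]\to\Z[\ol Y'(S)]\oplus\Z[\ol Z(S)]\to\Z[\ol Y(S)]
\]
is a direct sum of subcomplexes indexed by the maps $g:S\to\ol Y$. The summand of $g$ is exact if $g$ factors through $\ol Z$. It is also exact if $g$ does not factor through $\ol Z$ and has exactly one lift to $\ol Y'$. For a Nisnevich square, one of these alternatives holds whenever $S$ is henselian local. For a blow-up square, we modify $\sX$ so that the ideal of $\ol Z$ becomes zero or invertible under each of the finitely many $g$ involved. One of the alternatives then holds for these $g$ with $S=\ol X$.

Since the moduli in \eqref{square} are pulled back from $\sY$, any lift of a map $g$ defining a morphism of $\sS$ again defines one. So our cycle becomes a boundary of \eqref{total} on a Nisnevich covering of a modification.

\emph{Step 2: a null excisive complex $E$ is zero.} We prove $E(\sX)=0$ by induction on $d=\dim\ol X$. Consider the blow-up of a connected centre as in (R2). If the centre lies in $|X^\infty|$, the blow-up is an isomorphism in $\sS$. Otherwise the centre is transversal to $X^\infty$. It and the exceptional divisor have dimension less than $d$, so $E$ takes the blow-up to an isomorphism. By (R2), the map $H^nE(\sX)\to H^nE(\sX')$ is therefore injective for every modification $\sX'$. It remains to show that $\varinjlim_{\sX'}H^nE(\sX')=0$.

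Let $\sH^q_{\sX'}$ be the sheaf associated with $H^qE$ on $\ol X'_\Nis$. Nisnevich excision implies descent (see \cite[Thm.~3.4]{CHSW}), so there are convergent spectral sequences
\[
H^p(\ol X'_\Nis,\sH^q_{\sX'})\Rightarrow H^{p+q}E(\sX'),\qquad 0\le p\le d,
\]
natural in $\sX'$. A class on the left comes from a subsheaf generated by finitely many sections of $H^qE$ over \'etale $\ol X'$-schemes. As $H^qE$ is null, Lemma~\ref{flat}(2) gives a modification $\sX''$ of $\sX'$ such that all these sections map to zero in $\sH^q_{\sX''}$. The class then vanishes on $\sX''$. Thus the colimit of the spectral sequences is zero.

\emph{Step 3.} Choose a distinguished triangle $N'\to N\to E'\to N'[1]$ with $N'\in\mathcal E$ and $E'$ excisive. By Step 1, $E'$ is null, and by Step 2 it is zero. Hence $N\in\mathcal E$, which proves the proposition.
\end{proof}

Call a morphism of complexes $K\to K'$ a \emph{weak equivalence} if $\Hom(K',E)\to\Hom(K,E)$ is bijective for every local $E$. By Proposition~\ref{orth}, a morphism with null cone is a weak equivalence.

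\begin{notation}
For $K\in D(\uMNST)$, let $\Gamma K$ be the complex $\sX\mapsto R\Hom(\Ztr(\sX),K)$. For $\sY\in\sS$ we have morphisms of complexes
\[
C_\sY:=\uMCor(-,\sY)\longrightarrow B_\sY:=\Gamma\Ztr(\sY)\longrightarrow E_\sY:=\Gamma L\Ztr(\sY).
\]
Thus $H^iE_\sY(\sX)=\Hom(M(\sX),M(\sY)[i])$. By Theorem~\ref{known}(3), $\Gamma LK$ is local for every $K$.
\end{notation}

\begin{lemma}\label{weq}
\begin{enumerate}
\item For $F\in\uMNST$, the morphism $F|_\sS\to\Gamma F$ has null cone.
\item For $K\in D(\uMNST)$ and $\sV\in\sS$, the morphism $(\Gamma K)^\sV\to(\Gamma LK)^\sV$ is a weak equivalence.
\end{enumerate}
In particular $C_\sY\to B_\sY$ and $B_\sY\to E_\sY$ are weak equivalences.
\end{lemma}

\begin{proof}
(1) We have $H^0\Gamma F=F|_\sS$, and $H^i\Gamma F$ is null for $i>0$ by Theorem~\ref{known}(1).

(2) The cone of $K\to LK$ lies in the localizing subcategory generated by the sheaves
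\[
R=\Ztr(\sX\otimes\bcube)/\Ztr(\sX\otimes\{0\}).
\]
The functor $\Gamma$ commutes with direct sums by Theorem~\ref{known}(2). So it suffices to show that every morphism $\psi$ from $J=(\Gamma R)^\sV$ to a local complex $E$ is zero.

The multiplication of $\A^1$ defines a morphism $\bcube\otimes\bcube\to\bcube$. It induces $R\otimes\Ztr(\bcube)\to R$, which restricts to $0$ at the point $0$ and to the identity at the point $1$. We obtain $h:J\to J^\bcube$ with $i_0^*h=0$ and $i_1^*h=\id$. The maps $i_0^*,i_1^*:E^\bcube\to E$ agree, both being inverse to $E\to E^\bcube$. Therefore
\[
\psi=\psi\, i_1^*h=i_1^*\psi^\bcube h=i_0^*\psi^\bcube h=\psi\, i_0^*h=0.\qedhere
\]
\end{proof}

\section{Blow-up formula for arbitrary centres}

\begin{thm}\label{vanish}
If $F\in\uMNST$ and $F|_\sS$ is null, then $F$ is zero in $\uMDM$.
\end{thm}

\begin{proof}
By Proposition~\ref{orth} and Lemma~\ref{weq}, the morphisms $0\to F|_\sS\to\Gamma F\to\Gamma LF$ are weak equivalences. Since $\Gamma LF$ is local, its identity is zero. The log smooth pairs generate, so $LF=0$.
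\end{proof}

\begin{proof}[Proof of Theorem~\ref{blowup}]
Consider the morphism of quotient presheaves
\[
f_*:\Ztr(\sY')/\Ztr(\sZ')\longrightarrow\Ztr(\sY)/\Ztr(\sZ).
\]
Over a connected modulus pair $\sX$, the two sides are freely generated by the admissible elementary correspondences that do not lie over $Z'$, respectively $Z$. Since $f$ is an isomorphism outside $\ol Z$, the map $f_*$ is injective.

We claim that its cokernel is null. Let $\sX\in\sS$ be connected and let $S\subset X\times Y$ be a generator of the target. Its strict transform $S'\subset X\times Y'$ is generically finite over $X$. It is admissible, because $f$ is proper and $Y'^\infty$ is the pull-back of $Y^\infty$. By Lemma~\ref{flat}(1) there is a modification $\sX'$ such that the closure $S''$ of the generic point of $S'$ in $X'\times Y'$ is quasi-finite over $X'$. Being admissible, $S''$ is finite over $X'$ and lies in $\Ztr(\sY')(\sX')$. The cycle $f_*S''$ is the pull-back of $S$, since the two agree over the generic point of $X'$. This proves the claim.

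By Theorem~\ref{known}(1) and Lemma~\ref{flat}(2), the sheafification of the cokernel is also null. By Theorem~\ref{vanish}, $f_*$ becomes an isomorphism in $\uMDM$, which gives the triangle.
\end{proof}

\section{Construction of the cancellation map}

\subsection{Notation}
Fix $\sY\in\sS$. Let $\sX\in\sS$ and let $\ol W$ be a model of $\sX\otimes P$. A separated \'etale morphism $\ol U\to\ol W$ of finite type determines a modulus pair $\sU$ whose interior $U$ is \'etale over $X\times\PP^1$. Let $t:U\to\PP^1$ be the projection. For $m\ge2$ put
\[
\gamma_m:U\times Y\to U\times Y\times\PP^1,\qquad (u,y)\mapsto(u,y,t(u)^m).
\]
This is the inclusion of a smooth divisor. We define three kinds of sheaves on $\ol W_\Nis$.
\begin{itemize}
\item $G(\ol U)=\uMCor(\sU,\sY\otimes P)$.
\item For $n\ge2$, $G_n(\ol U)\subset G(\ol U)$ consists of the cycles whose support $S$ is such that $\gamma_m^{-1}S$ is quasi-finite over $X$ for all $m\ge n$.
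\item $Q(\ol U)$ is the free abelian group on the integral closed subschemes of $U\times Y$ which are admissible for $(\sU,\sY)$, quasi-finite over $X$, and dominant over a component of $X$.
\end{itemize}
They are sheaves because cycles form a Nisnevich sheaf and the conditions on supports are local.

Recall that a cycle can be pulled back along a morphism of smooth schemes whenever the preimage of its support has the expected dimension. These pull-backs are compatible with composition and with external products \cite[Ch.~8]{Ful}. For $m\ge n$ we thus obtain
\[
\gamma_m^*:G_n\longrightarrow Q.
\]
Indeed, take $X$ connected. The support $S$ of a section of $G_n$ has pure dimension $\dim X+1$. So every component of $\gamma_m^{-1}S$ has dimension at least $\dim X$. Being quasi-finite over $X$, it has dimension exactly $\dim X$ and dominates $X$. It is admissible because $S$ is.

These constructions are functorial in $\sX$. Let $f:\sX'\to\sX$ be a morphism in $\sS$. Taking the closure of a graph, we find a model $\ol W'$ of $\sX'\otimes P$ such that $f\times\id$ extends to $\ol W'\to\ol W$. Finiteness over $U$ and quasi-finiteness over $X$ are stable under base change. Hence sections of $G$, $G_n$ and $Q$ pull back to sections of the corresponding sheaves on $\ol W'$, compatibly with the maps $\gamma_m^*$. On $G$ this is the presheaf structure of $\Ztr(\sY\otimes P)$.

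The system of models of $\sX\otimes P$ is a pro-object depending functorially on $\sX$. For $F=G,G_n,Q$ we therefore obtain a complex
\[
\mathbf RF:\ \sX\longmapsto\varinjlim_{\ol W}R\Gamma(\ol W_\Nis,F).
\]
By Theorem~\ref{known}(1),
\begin{equation}\label{RG}
\mathbf RG=B_{\sY\otimes P}^{P}.
\end{equation}
A closed subset of $X\times\PP^1\times Y$ is admissible for $(\sX\otimes P,\sY)$ if and only if it is admissible for $(\sX,P\otimes\sY)$, and it is then proper over $X$. Consequently
\begin{equation}\label{H0Q}
H^0\mathbf RQ=C_{P\otimes\sY}.
\end{equation}

\subsection{Geometry of the sheaves $G$ and $Q$}

\begin{lemma}\label{bounded}
We have $G=\bigcup_nG_n$. Hence $\mathbf RG=\varinjlim_n\mathbf RG_n$.
\end{lemma}

\begin{proof}
Let $S\subset U\times Y\times\PP^1$ be closed and finite over $U$, and let $s$ be the last coordinate. For $x\in X$, the fibre $S_x$ is quasi-finite over the $t$-line. Its image under $(t,s)$ therefore lies in a curve of $(\PP^1\times\PP^1)_{k(x)}$. An equation of this curve spreads out over a dense open subset of $\ol{\{x\}}$. By noetherian induction there is an integer $a$ such that, for every $x$, the image of $S_x$ lies in a curve whose equation has degree at most $a$ in $t$.

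The curve $s=t^m$ is irreducible and has degree $m$ in $t$. For $m>a$ it therefore meets the image of each $S_x$ in a finite set. So $\gamma_m^{-1}S$ is quasi-finite over $X$. The second assertion follows because Nisnevich cohomology of noetherian schemes commutes with filtered colimits.
\end{proof}

\begin{prop}\label{key}
The presheaves $H^i\mathbf RQ$ are null for $i>0$. Hence $C_{P\otimes\sY}\to\mathbf RQ$ is a weak equivalence.
\end{prop}

\begin{proof}
Let $\sX$ be connected and let $c\in H^i(\ol W_\Nis,Q)$. Consider the closed subsets $D\subset\ol W$ that are closures of finite sets of closed points of the generic fibre $\PP^1_{k(X)}$. Let $Q_D\subset Q$ be the subsheaf of cycles lying over $D$. It vanishes on $\ol W\setminus D$. The generic point of any generator of $Q$ lies over a closed point of $\PP^1_{k(X)}$, so $Q$ is the filtered union of the $Q_D$. Thus $c$ comes from $H^i(\ol W_\Nis,Q_D)$ for some $D$.

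By Lemma~\ref{flat}(1) there is a modification $\sX'$ such that the closure $D'$ of the generic fibre in $D\times_{\ol X}\ol X'$ is quasi-finite over $\ol X'$. As $D$ is proper over $\ol X$, the morphism $q:D'\to\ol X'$ is finite. Let $\ol W'$ be the closure of $X'\times\PP^1$ in $\ol W\times_{\ol X}\ol X'$. It is a model of $\sX'\otimes P$ and contains $D'$.

Pull-back to $\ol W'$ maps $Q_D$ into $Q_{D'}$. Indeed, every component of a pulled-back cycle lies over the preimage of $D$ and dominates $X'$, so it lies over $D'$. The pull-back of $c$ therefore comes from
\[
H^i(\ol W'_\Nis,Q_{D'})=H^i(D'_\Nis,Q_{D'}|_{D'}).
\]
Since $q$ is finite, $R^iq_*=0$ in the Nisnevich topology. Hence this class vanishes on a Nisnevich covering of $\ol X'$. The last assertion follows from \eqref{H0Q} and Proposition~\ref{orth}.
\end{proof}

\begin{remark}
Here we must allow modifications that change the interior. For $X=\A^2$, the divisor $x_1=tx_2$ is quasi-finite over $X$ where $x_2\neq0$, but its closure contains the whole fibre over the origin. This is why the proof uses (R2).
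\end{remark}

\subsection{The map and its properties}
By Proposition~\ref{key} there is a unique morphism
\[
\tr:\mathbf RQ\longrightarrow E_\sY
\]
whose restriction to $C_{P\otimes\sY}$ is the composite $C_{P\otimes\sY}\to C_\sY\to E_\sY$, where the first map is induced by the projection.

We shall not need to compare the maps $\gamma_m^*$ for different $m$, because we record all of them at once. For a complex $K$ put
\[
K^\sharp=\varinjlim_n\prod_{m\ge n}K,
\]
and let $\delta:K\to K^\sharp$ be the diagonal. An element of $H^iK^\sharp(\sX)$ is a sequence $(c_m)$ in $H^iK(\sX)$, taken up to changing finitely many terms. In particular $\delta$ is injective on cohomology. If $K$ is local, so is $K^\sharp$.

By Lemma~\ref{bounded}, the maps $(\gamma_m^*)_{m\ge n}$ on the sheaves $G_n$ assemble to $\gamma^*:\mathbf RG\to(\mathbf RQ)^\sharp$. By \eqref{RG} and Lemma~\ref{weq}(2), the morphism $\mathbf RG\to E^P_{\sY\otimes P}$ is a weak equivalence.

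\begin{defn}
The \emph{cancellation map} $\rho_\sY:E^P_{\sY\otimes P}\to E_\sY^\sharp$ is the unique morphism whose restriction to $\mathbf RG$ is $\tr^\sharp\circ\gamma^*$.
\end{defn}

On cohomology, $\rho_\sY$ assigns to a morphism $M(\sX\otimes P)\to M(\sY\otimes P)[i]$ a sequence of morphisms $M(\sX)\to M(\sY)[i]$, well defined up to finitely many terms.

\begin{lemma}\label{props}
Let $\sX,\sY\in\sS$.
\begin{enumerate}
\item For $g:M(\sX)\to M(\sY)[i]$ we have $\rho_\sY(g\otimes\pi)=\delta(g)$.
\item Let $P'$ be a second copy of $P$. For $f:M(\sX\otimes P)\to M(\sY\otimes P)[i]$ we have
\[
\rho_{P'\otimes\sY}(\pi\otimes f)=\pi\otimes\rho_\sY(f),
\]
where $\pi$ acts on $P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both sides are induced by morphisms of complexes $E_\sY\to E_\sY^\sharp$. By Lemma~\ref{weq} it suffices to compare their restrictions to $C_\sY$. These are computed on cycles. If $g$ is a finite correspondence, then $g\otimes\id$ and $g\otimes e$ are global sections of $G_2$. The cycle $\gamma_m^*(g\otimes\id)$ is the product of $g$ with the divisor of fixed points of $t\mapsto t^m$ on $\PP^1$, which has degree $m+1$. The cycle $\gamma_m^*(g\otimes e)$ is the product of $g$ with $m[\infty]$. Projecting to $X\times Y$ gives $(m+1)g-mg=g$.

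(2) By additivity we may replace $\pi$ by $\phi\in\{\id,e\}$. We indicate the dependence of $G$ and $Q$ on $\sY$ by a subscript. If $\ol W$ is a model of $\sX\otimes P$, then $\PP^1\times\ol W$ is a model of $P'\otimes\sX\otimes P$. Write $\phi\times-$ for the external product of a cycle with the graph of $\phi$. It carries the sheaves $G$, $G_n$, $Q$ attached to $\sY$ to those attached to $P'\otimes\sY$, and it commutes with all pull-backs. We obtain a diagram
\[
\xymatrix@C=2.2pc{
E^P_{\sY\otimes P}\ar[d]_{\phi\otimes-}
&\mathbf RG_\sY\ar[l]\ar[r]^-{\gamma^*}\ar[d]_{\phi\times-}
&(\mathbf RQ_\sY)^\sharp\ar[r]^-{\tr^\sharp}\ar[d]^{\phi\times-}
&E_\sY^\sharp\ar[d]^{\phi\otimes-}\\
(E^P_{P'\otimes\sY\otimes P})^{P'}
&(\mathbf RG_{P'\otimes\sY})^{P'}\ar[l]\ar[r]^-{\gamma^*}
&((\mathbf RQ_{P'\otimes\sY})^\sharp)^{P'}\ar[r]^-{\tr^\sharp}
&(E_{P'\otimes\sY}^\sharp)^{P'}.}
\]
The middle square commutes because it does so on the sheaves $G_n$.

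For the right square, we compare two morphisms $\mathbf RQ_\sY\to E^{P'}_{P'\otimes\sY}$. They agree on $C_{P\otimes\sY}$ and the target is local, so they agree by Proposition~\ref{key}. Now apply $(-)^\sharp$.

For the left square, put $\sV=\sY\otimes P$. By Theorem~\ref{known}(1), the external product on the Nisnevich sites of models defines $\phi\times-:B_\sV\to B^{P'}_{P'\otimes\sV}$. The two resulting morphisms $B_\sV\to E^{P'}_{P'\otimes\sV}$ agree on $C_\sV$, so they agree by Lemma~\ref{weq}(1). Now apply $(-)^P$.

The upper left horizontal arrow is a weak equivalence and the lower right corner is local. The identity follows.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We first take $A=M(\sX)$ and $B=M(\sY)[i]$ with $\sX,\sY\in\sS$. Identify $\Hom(A\otimes T,B\otimes T)$ with the group of morphisms
\[
f:M(\sX\otimes P)\to M(\sY\otimes P)[i]\qquad\text{such that}\qquad f=(\id\otimes\pi)\,f\,(\id\otimes\pi).
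\]
The map in the theorem becomes $g\mapsto g\otimes\pi$. It is injective by Lemma~\ref{props}(1).

To prove surjectivity, take such an $f$. Let $f':M(P'\otimes\sX)\to M(P'\otimes\sY)[i]$ be the same morphism with the factors transposed. The two morphisms
\[
f'\otimes\pi,\ \ \pi\otimes f:\ M(P'\otimes\sX\otimes P)\longrightarrow M(P'\otimes\sY\otimes P)[i]
\]
are conjugate under the exchange of $P'$ and $P$. Each is unchanged by composition, on either side, with $\pi\otimes\id\otimes\pi$. By Lemma~\ref{swap} the exchange is the identity on the image of this projector. Hence $f'\otimes\pi=\pi\otimes f$. Applying $\rho_{P'\otimes\sY}$ and both parts of Lemma~\ref{props}, we get
\[
\delta(f')=\pi\otimes\rho_\sY(f).
\]
Write $\rho_\sY(f)=(g_m)$. For large $m$ we then have $f'=\pi\otimes g_m$, that is, $f=g_m\otimes\pi$.

Now fix $A=M(\sX)$. Both $A$ and $A\otimes T$ are compact. So the objects $B$ such that the theorem holds for $A$ and all shifts of $B$ form a localizing subcategory. It contains the generators, hence it is all of $\uMDM$. Next fix any $B$. The objects $A$ such that the theorem holds for $A$ and all shifts of $B$ also form a localizing subcategory containing the generators. This proves the theorem for $\uMDM$. The case of $\MDM$ follows from Theorem~\ref{known}(2).
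\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary~\ref{purity}]
Under the stated hypotheses, Matsumoto's tame Gysin triangle \cite[Thm.~1.2]{Mat} is a distinguished triangle
\[
M(\sX_Z)\to M(\sX)\to M(\sZ)(1)[2]\to M(\sX_Z)[1].
\]
Apply $\Hom(-,B(1)[i])$. Theorem~\ref{main} identifies $\Hom(M(\sZ)(1)[2],B(1)[i])$ with $H^{i-2}(\sZ,B)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{duality}]
Let $\uMDM[T^{-1}]$ be the category with objects $(A,a)$, for $A\in\uMDM$ and $a\in\Z$, and with morphisms
\[
\Hom((A,a),(B,b))=\varinjlim_r\Hom(A\otimes T^{a+r},B\otimes T^{b+r}).
\]
It is a tensor category because the symmetry of $T\otimes T$ is the identity. By Theorem~\ref{main}, the functor $A\mapsto(A,0)$ is fully faithful. The functor of Lemma~\ref{swap} extends to a tensor functor from all Chow motives to $\uMDM[T^{-1}]$. Hence $M(X,\emptyset)$ is dualizable there, with dual $M(X,\emptyset)\otimes T^{-d}$. The asserted isomorphism therefore holds in $\uMDM[T^{-1}]$, and by full faithfulness it holds in $\uMDM$.
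\end{proof}

\end{document}
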